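\documentclass[prb,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tT}{\tilde{T}}

\begin{document}

\title{Nonchiral intermediate long-wave equation from the many-electron dynamics of a narrow quantum Hall system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonchiral intermediate long-wave (ILW) equation from the Schr\"odinger equation of $N$ interacting electrons. The electrons form a Laughlin liquid at filling $1/3$ or $1$, almost fill the annulus between two electrodes, and repel each other by the two-dimensional Coulomb potential. In a joint limit of strong magnetic field and thin depletion layers, we prove that the charge at the two edges obeys two coupled wave equations on the full nonlinear time scale. Under one condition on the confining potential these are the nonchiral ILW equation, so its Calogero-Moser-Sutherland solitons occur in the many-electron dynamics. We also derive the equation from a classical fluid model.
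\end{abstract}

\maketitle

\section{Introduction}
The low-energy physics of a fractional quantum Hall liquid takes place at its edges. In a first approximation each edge carries linear chiral waves.\cite{Wen} Beyond this approximation the waves are expected to steepen, disperse and form solitons, and equations of Benjamin-Ono (BO) type\cite{BAW,W12} and of Korteweg-de Vries type\cite{NC} have been proposed for them. Berntson, Langmann and Lenells\cite{BLL} found an integrable system for two coupled edges, the nonchiral intermediate long-wave (ILW) equation, whose solitons are governed by Calogero-Moser-Sutherland (CMS) models. They proposed it as a description of narrow quantum Hall systems, and they asked whether it can be derived from more fundamental equations.

These proposals rest on effective field theory, formal expansions or numerics. To our knowledge, no nonlinear dispersive edge equation has been rigorously deduced from the Schr\"odinger dynamics of interacting electrons, even at integer filling. The closest results concern the drift of the bulk density over times of order one. P\'erice and Rougerie\cite{PR} obtain this drift from the Hartree equation with smooth interactions. Ben Porat\cite{BP} obtains it from the $N$-body problem with two-dimensional Coulomb forces, in a regime where Landau levels mix. Neither work involves Laughlin correlations, for which there is a static theory.\cite{LRY,RY} Edge waves are a finer effect than the drift: they have small amplitude, and their nonlinearity acts only over long times.

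In this paper we give such a derivation. We start from the Coulomb Hamiltonian on the space of all Laughlin-correlated states at filling $1/g$, and we prove that the edge charge follows the nonchiral ILW equation, with an explicit error bound. No ansatz is made for the wave function at positive times. For $g=3$ we use the recently proved spectral gap of Haldane's pseudopotential.\cite{Gap} For $g=1$ no gap is needed. For $g\geq5$ the result is conditional on a weak form of the gap conjecture.

The method is to follow a single observable, the misplaced charge weighted by its distance from the predicted edges. Because the liquid is incompressible, this observable controls the shape of the edges, and we show that it grows only on the slow time scale of the waves. Weights of this kind are familiar from the stability of circular vortex patches\cite{WP} and from relative entropy methods for interfaces.\cite{FH} Further credit is given where the ideas are used.

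\paragraph*{Plan.} Section~\ref{sec:cl} introduces the geometry and the edge equations, and Section~\ref{sec:qu} the many-electron model. The main result is stated in Section~\ref{sec:res}, illustrated by examples, and deduced from three lemmas. Its classical counterpart is in Section~\ref{sec:rescl} and is applied to fluids in Section~\ref{sec:appl}. Section~\ref{sec:final} discusses the scope of the results. Appendices~\ref{app:A} and \ref{app:B} prove the lemmas, and Appendix~\ref{app:C} constructs initial states.

\section{Classical physics description}
\label{sec:cl}

\subsection{Heuristic motivation}
We use coordinates $x\in\mathbb{R}/2\pi\mathbb{Z}$ and $y\in\mathbb{R}$, and the area element $dA=a(y)\,dx\,dy$. The choice $a=1$ gives a straight periodic geometry. The choice $a=\ee^{2y}$ gives the plane, with $z=\ee^{y+\ii x}$. The channel $\Sigma=\{0<y<\delta\}$, which is an annulus in the second case, lies between two electrodes $y\leq0$ and $y\geq\delta$.

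Let $G(z,z')$ be the Dirichlet Green function of $-\partial_x^2-\partial_y^2$ in $\Sigma$, extended by zero to the electrodes, and write $G\rho=\int G(\cdot,z')\rho(z')\,dA'$. By conformal invariance, $G$ is the two-dimensional Coulomb interaction in both geometries. The confining potential $V(y)$ is continuous, of class $C^3$ on $[0,\delta]$, and constant on each electrode. In a strong magnetic field a classical charge density drifts along equipotentials,
\begin{equation}\label{drift}
\partial_t\rho+\{\rho,\psi\}=0,\qquad \psi=V+G\rho,\qquad \{f,h\}\equiv\frac{f_xh_y-f_yh_x}{a}.
\end{equation}

Consider the uniformly filled strip $\Omega_*=\{y_-<y<y_+\}$ with $y_-=\eps$ and $y_+=\delta-\eps$. Depletion layers of small width $\eps$ separate it from the electrodes. For wave number $k$, the interaction of two line charges located on the edges is
\[
\frac{\sinh(k\eps)\sinh(k\delta-k\eps)}{k\sinh(k\delta)}\approx\eps-\eps^2k\coth(k\delta)
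\quad\text{(same edge)},\qquad
\frac{\sinh^2(k\eps)}{k\sinh(k\delta)}\approx\frac{\eps^2k}{\sinh(k\delta)}
\quad\text{(opposite edges)}.
\]
The terms of order $\eps^2$ are the two dispersive terms of the nonchiral ILW equation. They balance the nonlinearity for displacements of size $\eps^2$ and times of order $\eps^{-2}$.

\subsection{Edge equations}
Let $T$ and $\tT$ multiply $\ee^{\ii kx}$, $k\neq0$, by $\ii\coth(k\delta)$ and $\ii/\sinh(k\delta)$, respectively. The periodic nonchiral ILW equation is\cite{BLL}
\begin{equation}\label{ncILW}
u_\tau+2uu_x+Tu_{xx}+\tT v_{xx}=0,\qquad v_\tau-2vv_x-Tv_{xx}-\tT u_{xx}=0 .
\end{equation}
Put $S(y)=\int_0^ya(y')\,dy'$, and let a dot denote $d/dS$. Let $U(y)$ be the restriction of the equilibrium potential $V+G1_{\Omega_*}$ to $[y_-,y_+]$, and define
\begin{equation}\label{coeff}
\lambda_\pm=\frac{\dot U(y_\pm)\pm\eps}{\eps^2},\qquad \alpha_\pm=\pm\frac12\Bigl(\frac1{a(y_\pm)}-\ddot U(y_\pm)\Bigr).
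\end{equation}
The equations that we derive for the upper ($+$) and lower ($-$) edge are
\begin{equation}\label{edge}
\partial_\tau u_\pm+\lambda_\pm\partial_xu_\pm\pm\partial_x\bigl(\alpha_\pm u_\pm^2+T\partial_xu_\pm+\tT\partial_xu_\mp\bigr)=0,\qquad \tau=\eps^2t .
\end{equation}
If $\alpha_+=\alpha_-=\alpha\neq0$, then $u=\alpha u_++\lambda_+/2$ and $v=\alpha u_--\lambda_-/2$ solve \eqref{ncILW}. Any fixed values of $\lambda_\pm,\alpha_\pm$ can be realized with $V$ bounded in $C^3$ uniformly in $\eps$: take for $U$ a quartic polynomial in $S$. In particular, one can arrange $\lambda_\pm=0$ and $\alpha_\pm=1$, so that $(u_+,u_-)=(u,v)$.

Throughout the paper, $u_\pm\in C([0,\tau_0];H^4)$ is a real solution of \eqref{edge}, and
\begin{equation}\label{assume}
\|V\|_{C^3[0,\delta]}\leq M,\qquad |\lambda_\pm|\leq M/\eps,\qquad \|u_\pm(\tau)\|_{H^4}\leq M .
\end{equation}
Local solutions exist by the usual energy estimate, since $T\partial_x^2$ is skew-adjoint and $\tT\partial_x^2$ is smoothing. The letters $c,C$ denote positive constants depending only on $\delta$, $M$ and the integer $g$ introduced below, and $\eps$ is small in terms of these quantities.

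The solution defines a moving strip
\[
\Omega=\Omega(t)=\{h_-<y<h_+\},\qquad S(h_\pm(x,t))=S(y_\pm)-\eps^2u_\pm(x,\eps^2t).
\]
To measure deviations from it, fix a smooth function $0\leq\chi_-(y)\leq1$ that equals $1$ for $|y|\leq\delta/5$ and $0$ for $|y|\geq\delta/3$. Let $\chi_+(y)=\chi_-(y-\delta)$, and set
\begin{equation}\label{phi}
\phi=\chi_+\,(S-S(h_+))-\chi_-\,(S-S(h_-))+(1-\chi_+-\chi_-)(1-2\cdot1_\Sigma).
\end{equation}
This weight is bounded in $C^3$, negative in $\Omega$, positive outside, and equal to $1$ far from the channel. Moreover,
\begin{equation}\label{phibound}
|\phi|\geq c\min(1,|y-h_+|,|y-h_-|),\qquad \|\partial_t\phi\|_{C^1}\leq C\eps^3 .
\end{equation}
For a density $0\leq\rho\leq1$ we define
\begin{equation}\label{FR}
\cF[\rho]=\int\phi\,(\rho-1_\Omega)\,dA=\int|\phi|\,|\rho-1_\Omega|\,dA,\qquad
\cR[\rho]=\int\rho\,\bigl(\phi_t+\{\phi,V+G\rho\}\bigr)\,dA-\int_\Omega\phi_t\,dA .
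\end{equation}
Since $\phi=0$ on $\partial\Omega$, solutions of \eqref{drift} satisfy $d\cF/dt=\cR$.

\section{Quantum physics description}
\label{sec:qu}

\subsection{Laughlin liquid between two electrodes}
We now work in the plane, with magnetic length $\ell$. For odd $g\geq1$, let $\cL_g$ be the closed space of square-integrable wave functions
\begin{equation}\label{Lg}
\Psi=f(z_1,\ldots,z_N)\prod_{i<j}(z_i-z_j)^g\,\ee^{-\sum_j|z_j|^2/4\ell^2},\qquad f\text{ entire and symmetric},
\end{equation}
and let $P_g$ be the orthogonal projection onto it. The space $\cL_1$ is the fermionic lowest Landau level. The space $\cL_g$ contains Laughlin's state at filling $1/g$ together with all its edge and quasihole excitations.\cite{Laughlin,Haldane} The area per electron is $w=2\pi g\ell^2$. In suitable units the Schr\"odinger equation is
\begin{equation}\label{Schr}
\ii\ell^2\partial_t\Psi=P_gH\Psi,\qquad H=\sum_jV(z_j)+w\sum_{i<j}G(z_i,z_j).
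\end{equation}
The operator $P_gH$ is bounded and self-adjoint on $\cL_g$, by the bounds in Appendix~\ref{app:Pauli}. We write $\E$ for the expectation over positions distributed according to $|\Psi(t)|^2$, with $\|\Psi\|=1$. The measured charge distribution and the counterpart of $\cF$ are
\[
\mu=w\sum_j\delta_{z_j},\qquad F=\int\phi\,d\mu-\int_\Omega\phi\,dA .
\]

\subsection{Pseudopotential gap}
For a pair $i<j$, put $q=z_i-z_j$ and $Z=(z_i+z_j)/2$. Let $Q_{ij}$ act on the variable $q$ only, as the orthogonal projection onto the span of the orbitals $q^m\ee^{-|q|^2/8\ell^2}$, $0\leq m<g$. The kernel of Haldane's interaction $\sum_{i<j}Q_{ij}$ in $\cL_1$ is $\cL_g$. Thus \eqref{Schr} describes the limit in which this short-range repulsion is infinitely strong. Let $0<\gamma\leq1$ be such that
\begin{equation}\label{gap}
\sum_{i<j}Q_{ij}\geq\gamma\,(1-P_g)\quad\text{on }\cL_1 .
\end{equation}
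For $g=1$ this holds trivially with $\gamma=1$. For $g=3$ we use the planar theorem of the preprint Ref.~[\onlinecite{Gap}]: {\em On the planar fermionic lowest Landau level, the sum over unordered pairs of the projections onto relative angular momentum one has no spectrum in $(0,1/25)$, for any particle number and any total polynomial degree.} The sectors of fixed degree are invariant and span $\cL_1$, so \eqref{gap} holds with $\gamma=1/25$.

\section{Results: Quantum case}
\label{sec:res}

\subsection{Edge waves}
Let $\|\cdot\|_*$ be the norm on measures dual to the test functions with $|f|\leq1$ and $|\nabla f|\leq1$. Define the line charge
\[
\mu_{\rm edge}(\tau)=u_-(x,\tau)\,dx\otimes\delta_{y=0}-u_+(x,\tau)\,dx\otimes\delta_{y=\delta}.
\]

\medskip\noindent{\bf Theorem 1.} {\em Let $g=1$ or $g=3$. Assume \eqref{assume}, $\ell\leq\eps^{40}$ and $wN\leq|\Sigma|$. Let $\Psi(t)$ solve \eqref{Schr}, with any normalized initial state in $\cL_g$ such that $\E F\leq\eps^6$ at $t=0$. Then, for $0\leq\tau\leq\tau_0$ and $t=\tau/\eps^2$,
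\begin{equation}\label{main}
\E\,\Bigl\|\frac{\mu-1_{\Omega_*}}{\eps^2}-\mu_{\rm edge}(\tau)\Bigr\|_*\leq C\ee^{C\tau}\eps .
\end{equation}
The same conclusion holds for every odd $g$, provided that \eqref{gap} holds with $\gamma\geq\ell^{4/5}$.}
\medskip

Thus the excess charge is concentrated at the edges and evolves by \eqref{edge}. For $\alpha_+=\alpha_-\neq0$ it evolves by the nonchiral ILW equation. Because the norm is inside the expectation, \eqref{main} describes individual measurements of the positions as well as the mean density. The condition on $\gamma$ allows the gap to close like $N^{-2/5}$.

The hypothesis on the initial state involves only its one-particle density, and it can be met for every initial profile.

\medskip\noindent{\bf Proposition 1.} {\em Let $g$ be odd, $\ell\leq\eps^{40}$ and $N=\lfloor|\Omega(0)|/w\rfloor$. There are quasihole positions $b_k$ such that the normalized state \eqref{Lg} with $f\propto\prod_{j,k}(z_j-b_k)$ satisfies $\E|F|\leq C\ell^{2/9}\leq\eps^6$ at $t=0$.}
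\medskip

The proof is in Appendix~\ref{app:C}. It follows that every state of lower energy in the deformed trap $\phi(\cdot,0)$ is admissible too.

\subsection{Examples}
Take $\lambda_\pm=0$ and $\alpha_\pm=1$. The periodic multisoliton solutions of \eqref{ncILW} are\cite{BLL}
\[
u=\ii\sum_j\zeta_2(x-c_j-\ii\delta/2)+{\rm c.c.},\qquad v=-\ii\sum_j\zeta_2(x-c_j+\ii\delta/2)+{\rm c.c.}
\]
Here $\zeta_2$ is the $2\ii\delta$-periodic version of the Weierstrass $\zeta$-function with periods $(2\pi,2\ii\delta)$. The poles $c_j(\tau)$ solve the elliptic CMS equations, with initial velocities determined by their initial positions. Theorem 1 applies on every compact time interval on which these solutions are smooth. It gives states of the electron liquid whose edge charge performs the corresponding soliton collisions.

If a solution is bounded in $H^4$ for all times, as the one-soliton is, then the error in \eqref{main} is $O(\eps^{1/2})$ up to $t=c\,\eps^{-2}\log(1/\eps)$.

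The interedge effect is of leading order. If $v=0$ initially, then $v_\tau=\tT u_{xx}$ at $\tau=0$. A wave prepared on one edge therefore creates a wave of comparable size on the other, across a macroscopic bulk.

\subsection{Derivation of the edge waves}
\label{sec:der}
The first ingredient is classical and holds in both geometries. In the straight geometry we take $\rho$ to be supported in $\Sigma$.

\medskip\noindent{\bf Lemma 1.} {\em If $0\leq\rho\leq1$ and $\int\rho\,dA\leq|\Sigma|$, then $\cF=\cF[\rho]\leq C$ and
\[
\|\rho-1_\Omega\|_{L^1}\leq C\cF^{1/2},\qquad \cR[\rho]\leq C\bigl(\eps^2\cF+\cF^{5/3}+\eps^8\bigr).
\]}

To handle the superlinear term we truncate the observable. Fix a smooth, concave, nondecreasing function $\theta_0$ such that $\theta_0(s)=s$ for $s\leq1$ and $\theta_0$ is constant for $s\geq3$. Put $\theta(s)=\eps^3\theta_0(s/\eps^3)$. Define $\cR[\mu]$ by \eqref{FR} with the self-interaction omitted:
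\begin{equation}\label{Rmu}
\cR[\mu]=\int(\phi_t+\{\phi,V\})\,d\mu+\iint_{z\neq z'}\cK\,d\mu\,d\mu-\int_\Omega\phi_t\,dA,\qquad \cK(z,z')=\{\phi,G(\cdot,z')\}(z).
\end{equation}
In the next two lemmas, $\ell\leq\eps^{40}$ and $wN\leq|\Sigma|$.

\medskip\noindent{\bf Lemma 2.} {\em If \eqref{gap} holds, then every normalized solution of \eqref{Schr} satisfies
\[
\Bigl|\frac d{dt}\E\,\theta(F)-\E\,\theta'(F)\cR[\mu]\Bigr|\leq C\ell/\gamma .
\]}

\noindent{\bf Lemma 3.} {\em One can associate with each configuration a density $\rho$, with $0\leq\rho\leq1$ and $\int\rho\,dA\leq wN$, such that in every normalized state of $\cL_g$
\[
\E\|\mu-\rho\|_*+\E\bigl|\cR[\mu]-\cR[\rho]\bigr|\leq C\ell^{1/5}.
\]}

{\em Proof of Theorem 1.} The hypotheses give $\ell/\gamma\leq\ell^{1/5}\leq\eps^8$. Take $\rho$ from Lemma 3, and put $\cF=\cF[\rho]$ and $D=|F-\cF|$. Then $D\leq C$ and $\E D\leq C\eps^8$. Since $\cF\geq0$, the negative part of $F$ is at most $D$.

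Wherever $\theta'(F)\neq0$ we have $F\leq3\eps^3$, and therefore $\eps^2\cF+\cF^{5/3}\leq C(\eps^2F_++D)$. By concavity, $\theta'(F)F_+\leq\theta(F)_+\leq\theta(F)+D$. Since $0\leq\theta'\leq1$, the three lemmas give
\[
\frac d{dt}\E\,\theta(F)\leq C\eps^2\,\E\,\theta(F)+C\eps^8 .
\]
Initially $\E\,\theta(F)\leq\E F\leq\eps^6$. Gronwall's inequality and $\min(\cF,\eps^3)\leq\theta(F)+D$ now imply
\[
\E\min(\cF,\eps^3)\leq C\ee^{C\tau}\eps^6 .
\]
In particular, the event $\cF>\eps^3$ has probability at most $C\ee^{C\tau}\eps^3$. As $\cF$ is bounded, we obtain $\E\cF^{1/2}\leq C\ee^{C\tau}\eps^3$. By Lemmas 1 and 3,
\[
\E\|\mu-1_{\Omega(t)}\|_*\leq C\ee^{C\tau}\eps^3 .
\]
Finally, $dA=dx\,dS$, and the edges lie within $2\eps$ of the walls of the channel. Hence $\|1_{\Omega(t)}-1_{\Omega_*}-\eps^2\mu_{\rm edge}\|_*\leq C\eps^3$, which proves \eqref{main}. \hfill$\square$

\section{Results: Classical case}
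\label{sec:rescl}
We call $\rho$ a weak solution of \eqref{drift} if, for every $f$ of class $C^1$ in time and in the closed channel, $\int\rho f\,dA$ is absolutely continuous with derivative $\int\rho(f_t+\{f,\psi\})\,dA$.

\medskip\noindent{\bf Theorem 2.} {\em Assume \eqref{assume}, in either geometry. Every weak solution of \eqref{drift} in $\Sigma$ with $0\leq\rho\leq1$ and $\cF[\rho(0)]\leq\eps^6$ satisfies
\[
\|\rho(t)-1_{\Omega(t)}\|_{L^1}\leq C\ee^{C\tau}\eps^3\qquad(0\leq\tau=\eps^2t\leq\tau_0).
\]}

{\em Proof.} We have $d\cF/dt=\cR[\rho]$. The argument of Section~\ref{sec:der} applies with $F=\cF$, $D=0$ and no expectations. \hfill$\square$
\medskip

The waves have size $\eps^2$, so the relative error is again $O(\eps)$. The true solution need not have a regular boundary, and it may develop filaments.

\section{Other applications}
\label{sec:appl}
For $a=1$, Eq.~\eqref{drift} describes an incompressible fluid with velocity $(\psi_y,-\psi_x)$ and vorticity $\rho-b(y)$, where $b=V''$. It is the barotropic quasigeostrophic equation for a channel with bottom topography $b$. In this case $U''=b-1$ and $\alpha_\pm=\pm(1-b(y_\pm)/2)$.

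Choose $b$ with $b(y_+)=0$, $b(y_-)=4$ and $\int_{y_-}^{y_+}(b-1)\,dy=-2\eps$; a quadratic polynomial will do. A suitable mean flow then gives $\lambda_\pm=0$, and Theorem 2 derives \eqref{ncILW} from this fluid model.

For constant $b$, Eq.~\eqref{drift} is the Euler equation. In this case, and for any $V$ with $V(\delta-y)=V(y)$, one has $\alpha_-=-\alpha_+$. If $\alpha_+\neq0$, then a rescaling and constant shifts turn \eqref{edge} into \eqref{ncILW} with $\tT$ replaced by $-\tT$. The integrable equation therefore requires an asymmetric channel, although it is itself parity invariant.

The BO equation for a single thin vortex layer was derived formally by Stern and Paldor.\cite{SP} Rigorous derivations of the BO equation from water wave models are given in Refs.~[\onlinecite{IRTW,Paulsen}].

\section{Final remarks}
\label{sec:final}
Theorem 1 shows that the nonchiral ILW equation governs the two edges of a microscopic fractional quantum Hall liquid, in the regime $\ell\ll\eps\ll1$ and for a suitable confining potential. The dispersive terms are the same for all the potentials we allow. The potential enters only through the four numbers in \eqref{coeff}.

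The result has a definite scope. The interaction is the logarithmic Coulomb potential, and we make no claim for the $1/r$ potential. The exponent $40$ has not been optimized. The waves involve many electrons, so they obey the classical equation, and their dispersion is electrostatic. We do not derive the quantum equation of Ref.~[\onlinecite{BLL}], whose dispersion is proportional to $g-1$. Finally, for $g\geq5$ the bound $\gamma\geq\ell^{4/5}$ remains an assumption. It is used only to control the last term in \eqref{three} below.

\appendix

\section{Derivation of the stability estimate}
\label{app:A}
We prove Lemma 1. The {\em wall zones} are the parts of $\Sigma$ within $\delta/5$ of a wall, and the rest of $\Sigma$ is the {\em middle zone}. In the wall zones,
\begin{equation}\label{phiwall}
\phi=\pm\bigl(S(y)-S(y_\pm)+\eps^2u_\pm\bigr).
\end{equation}
We use the standard bounds $|\nabla^nG|\leq C|z-z'|^{-n}$ in $\Sigma\times\Sigma$, $n=1,2$, and $0\leq G\leq C(1+|\log|z-z'||)$.

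\subsection{Potential of the moving strip}
We claim that $E\equiv\phi_t+\{\phi,V+G1_\Omega\}$ satisfies
\begin{equation}\label{Ebound}
|E|\leq C\eps^2|\phi|+C\eps^5\,1_\Sigma .
\end{equation}

Define $\Lambda=0$ in $\Omega$. In the depletion layer next to $h_\pm$, put $\Lambda=\int_{h_\pm}^y(y-y')a(y')\,dy'$. Then $\Lambda$ has a Lipschitz gradient, and $\Lambda_{yy}=a(1-1_\Omega)$. Let $\Theta$ be the harmonic function with the boundary values of $\Lambda$, and let $\Theta_*(y)$ be the corresponding function for $\Omega_*$. Comparing Laplacians and boundary values gives
\[
V+G1_\Omega=V+G1_\Sigma+\Lambda-\Theta+G(\Lambda_{xx}/a).
\]
For $u_\pm=0$ this shows that $U=V+G1_\Sigma-\Theta_*$. This formula extends $U$ to $[0,\delta]$, with bounded $C^3$ norm. With $\Theta_1=\Theta-\Theta_*$ we obtain
\[
V+G1_\Omega=\psi_1+\psi_2,\qquad \psi_1=U+\Lambda-\Theta_1,\qquad \psi_2=G(\Lambda_{xx}/a).
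\]

In the layers, $\Lambda_x=\eps^2(y-h_\pm)\partial_xu_\pm$. Hence $\Lambda_{xx}=O(\eps^3)$ and $|\nabla\psi_2|\leq C\eps^3$. The distribution $\Lambda_{xxx}$ is the sum of a function of size $O(\eps^3)$ in the layers and line densities of size $O(\eps^6)$ on the edges. A unit density within $2\eps$ of the walls has potential $O(\eps^2)$, and a unit line density on an edge has bounded potential. Since $G$ is positive and commutes with $\partial_x$, it follows that
\begin{equation}\label{psi2}
|\partial_y\psi_2|\leq C\eps^3,\qquad |\partial_x\psi_2|\leq C\eps^5 .
\end{equation}

The values of $\Theta_1$ on the upper and lower wall are
\[
f_+=\int_{h_+}^{y_+}(\delta-y)\,dS,\qquad f_-=\int_{y_-}^{h_-}y\,dS,\qquad\text{so that}\qquad
f_\pm=\pm\eps^3u_\pm+\frac{\eps^4u_\pm^2}{2a(y_\pm)}+O(\eps^6)\ \text{ in }H^4 .
\]
The Fourier coefficients of $\Theta_1$ are $[\hat f_+\sinh(ky)+\hat f_-\sinh(k\delta-ky)]/\sinh(k\delta)$. Therefore $\|\Theta_1\|_{C^3}\leq C\eps^3$, and on the two walls
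\[
\partial_y\Theta_1={\rm const}-\eps^3\bigl(T\partial_xu_\pm+\tT\partial_xu_\mp\bigr)+O(\eps^4)\quad\text{in }C^1 .
\]
The edges lie at distance $\eps+O(\eps^2)$ from the walls. Taylor expansion gives, with errors measured in $C^1$ in $x$,
\begin{align*}
\Theta_1(x,h_\pm)&={\rm const}+f_\pm\pm\eps^4\bigl(T\partial_xu_\pm+\tT\partial_xu_\mp\bigr)+O(\eps^5),\\
U(h_\pm)&=U(y_\pm)-\eps^2\dot U(y_\pm)u_\pm+\tfrac12\eps^4\ddot U(y_\pm)u_\pm^2+O(\eps^6).
\end{align*}
Since $\Lambda$ vanishes on the edges, \eqref{coeff} yields
\begin{equation}\label{psiedge}
\psi_1(x,h_\pm)={\rm const}-\eps^4\Bigl[\lambda_\pm u_\pm\pm\bigl(\alpha_\pm u_\pm^2+T\partial_xu_\pm+\tT\partial_xu_\mp\bigr)\Bigr]+O(\eps^5).
\end{equation}

In the wall zones, \eqref{phiwall} and \eqref{psi2} give $\pm E=E_\pm+O(\eps^5)$, where
\[
E_\pm=\eps^4\partial_\tau u_\pm+\eps^2(\partial_xu_\pm)\,\partial_y\psi_1/a-\partial_x\psi_1 .
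\]
At $y=h_\pm$ this equals $\eps^4\partial_\tau u_\pm-\partial_x[\psi_1(x,h_\pm)]$, which is $O(\eps^5)$ by \eqref{psiedge} and \eqref{edge}. Moreover, $\partial_y^2\psi_1=O(1)$ and $\partial_x\partial_y\psi_1=O(\eps^2)$, so $|\partial_yE_\pm|\leq C\eps^2$. This proves \eqref{Ebound} in the wall zones.

In the middle zone, $|\phi|\geq c$, while $\phi_t$, $\phi_x$ and $\partial_x(\psi_1+\psi_2)$ are $O(\eps^2)$. In the electrodes, $E=\phi_t=O(\eps^3)$ and $|\phi|\geq c\eps$. Thus \eqref{Ebound} holds everywhere.

\subsection{Self-interaction of the error}
Put $\sigma=\rho-1_\Omega$ and $m(x)=\int_0^\delta|\sigma|\,dy$. The bound $\cF\leq C$ is immediate. By \eqref{phibound} and $|\sigma|\leq1$, we have $m\leq4r+Cr^{-1}\int_0^\delta|\sigma\phi|\,dy$ for $0<r\leq\delta$. Take $r=m/8$. In the same way, $\|\sigma\|_{L^1}\leq Cr+C\cF/r$ for $r\leq1$, and we take $r=c\cF^{1/2}$. This gives
\begin{equation}\label{bath}
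\|m\|_{L^2}+\|\sigma\|_{L^1}\leq C\cF^{1/2}.
\end{equation}

Since $\phi=0$ on $\partial\Omega$, Stokes' theorem gives $\int_\Omega\{\phi,V+G\rho\}\,dA=0$. With $\xi=G\sigma$ we therefore have
\[
\cR[\rho]=\int\sigma E\,dA+I,\qquad I=\int\sigma\{\phi,\xi\}\,dA .
\]
By \eqref{Ebound} and \eqref{bath}, the first term is at most $C\eps^2\cF+C\eps^5\cF^{1/2}\leq C(\eps^2\cF+\eps^8)$.

For $I$ we use the stress-tensor identity, as in the modulated energy method.\cite{Serfaty} In the rest of this appendix, derivatives and integrals refer to the flat coordinates $(x,y)$. Let $Y=(-\phi_y,\phi_x)/a$, and let $n$ be the outer normal. Since $-\Delta\xi=a\sigma$ and $\xi$ vanishes on the walls,
\[
I=-\int_\Sigma\Delta\xi\;Y\cdot\nabla\xi
=\int_\Sigma\Bigl(\sum_{i,j}\partial_iY_j\,\partial_i\xi\,\partial_j\xi-\tfrac12({\rm div}\,Y)|\nabla\xi|^2\Bigr)-\frac12\int_{\partial\Sigma}(Y\cdot n)\,\xi_y^2 .
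\]
In the wall zones $Y=\pm(-1,\eps^2\partial_xu_\pm/a)$. Consequently,
\begin{equation}\label{Ibound}
|I|\leq C\eps^2\bigl(\|\nabla\xi\|^2_{L^2(\Sigma)}+\|\xi_y\|^2_{L^2(\partial\Sigma)}\bigr)+C\|\nabla\xi\|^2_{L^2({\rm middle})}.
\end{equation}
We estimate the three norms in turn.

(i) We have $\|\nabla\xi\|_{L^2}^2=\int a\sigma\xi\leq C\int m\sup_y|\xi|\,dx\leq C\|m\|_{L^2}\|\xi_y\|_{L^2}$. Hence $\|\nabla\xi\|_{L^2}^2\leq C\cF$.

(ii) Let $\tilde f$ be harmonic, with boundary values $f$ at $y=0$ and $0$ at $y=\delta$. Green's formula gives $\int f\,\xi_y(x,0)\,dx=\int a\sigma\tilde f$. By the maximum principle, $|\tilde f|$ is at most the half-plane Poisson integral of $|f|$, and hence at most the Hardy-Littlewood maximal function of $f$. So the integral is bounded by $C\|m\|_{L^2}\|f\|_{L^2}$. The other wall is treated in the same way, and we obtain $\|\xi_y\|^2_{L^2(\partial\Sigma)}\leq C\cF$.

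(iii) In $\Sigma$ write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is the part within $\delta/10$ of the walls. For $z$ in the middle zone and $z'$ in that region,
\[
|\nabla_zG(z,z')|\leq C\,{\rm dist}(z',\partial\Sigma)\leq C(\eps+|\phi(z')|).
\]
Thus $|\nabla G\sigma_1|\leq C(\eps\cF^{1/2}+\cF)$ in the middle zone. On the support of $\sigma_2$ we have $|\phi|\geq c$, so $\|\sigma_2\|_{L^1}\leq C\cF$. Since $|\sigma_2|\leq1$, the Sobolev inequality gives $\|\nabla G\sigma_2\|_{L^2}\leq C\|\sigma_2\|_{L^{6/5}}\leq C\cF^{5/6}$.

Inserting (i)--(iii) in \eqref{Ibound} gives $|I|\leq C(\eps^2\cF+\cF^{5/3})$. This proves Lemma 1.

\section{Many-electron estimates}
\label{app:B}

\subsection{Pauli bounds}
\label{app:Pauli}
Let $c(z)$ annihilate the reproducing kernel $K_z$ of the one-particle lowest Landau level. Then
\[
\|c(z)\|^2=\|K_z\|^2=(2\pi\ell^2)^{-1},\qquad |\langle K_z,K_{z'}\rangle|^2=(2\pi\ell^2)^{-2}\ee^{-|z-z'|^2/2\ell^2}.
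\]
The $n$-point correlation function of a normalized $\Psi\in\cL_1$ is $\varrho_n=\|c(z_n)\cdots c(z_1)\Psi\|^2$. Hence
\begin{equation}\label{Pauli}
\varrho_n\leq(2\pi\ell^2)^{1-n}\varrho_1(z_1)\leq(2\pi\ell^2)^{-n},\qquad
\varrho_2(z,z')\leq(2\pi\ell^2)^{-2}\bigl(1-\ee^{-|z-z'|^2/2\ell^2}\bigr).
\end{equation}
For the last bound, use $c(z)^2=0$ to replace $K_{z'}$ by its component orthogonal to $K_z$. Since $G$ is square integrable, \eqref{Pauli} shows that $HP_1$ is bounded.

Next, $|\nabla_jH|\leq C+Cw\sum_{k\neq j}1_\Sigma(z_j)1_\Sigma(z_k)/|z_j-z_k|$. Square this, sum over $j$, and take the expectation. The terms with three distinct particles contribute $O(\ell^{-2})$ by the bound on $\varrho_3$. Those with two contribute $O(\log(1/\ell))$ by the last bound in \eqref{Pauli}. As $N\leq C\ell^{-2}$, we obtain
\begin{equation}\label{gradH}
\E\sum_j|\nabla_jH|^2\leq C\ell^{-2}.
\end{equation}

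\subsection{Equation of motion}
We prove Lemma 2. Put $\Phi=\theta(F)$. Inner products are antilinear in the first entry. By \eqref{Schr}, and because $\langle H\Psi,\Phi\Psi\rangle$ is real,
\begin{equation}\label{Ehr}
\frac d{dt}\E\Phi=\E\,\partial_t\Phi+\frac2{\ell^2}\,{\rm Im}\langle H\Psi,(1-P_g)\Phi\Psi\rangle .
\end{equation}
Write $\bar\partial_j=\partial/\partial\bar z_j$. The operators $A_j=\bar\partial_j+z_j/4\ell^2$ annihilate $\cL_1$ and satisfy $[A_j,A_k^*]=\delta_{jk}/2\ell^2$. Thus $2\ell^2\sum_jA_j^*A_j$ counts Landau level excitations. For antisymmetric $\Xi$ and arbitrary $\Xi_j$ it follows that
\begin{equation}\label{CCR}
\|(1-P_1)\Xi\|^2\leq2\ell^2\sum_j\|A_j\Xi\|^2,\qquad
\Bigl\|\sum_jA_j^*\Xi_j\Bigr\|^2\leq\frac1{2\ell^2}\sum_j\|\Xi_j\|^2+\sum_{i,j}\|A_i\Xi_j\|^2 .
\end{equation}

The vector $X=2\ell^2\sum_jA_j^*\bigl((\bar\partial_j\Phi)\Psi\bigr)$ is orthogonal to $\cL_1$. With $X'=\Phi\Psi-X$ we therefore have
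\begin{equation}\label{three}
\langle H\Psi,(1-P_g)\Phi\Psi\rangle=\langle H\Psi,X\rangle+\langle(1-P_1)H\Psi,(1-P_1)X'\rangle+\langle(P_1-P_g)H\Psi,(P_1-P_g)\Phi\Psi\rangle .
\end{equation}

{\em First term.} Since $A_j(H\Psi)=(\bar\partial_jH)\Psi$, which is square integrable by \eqref{gradH},
\[
\frac2{\ell^2}{\rm Im}\langle H\Psi,X\rangle=4\,{\rm Im}\,\E\sum_j\overline{\bar\partial_jH}\;\bar\partial_j\Phi=\E\sum_j\{\Phi,H\}_j ,
\]
where $\{\cdot,\cdot\}_j$ is the bracket in the variable $z_j$. Together with $\E\,\partial_t\Phi$ this is exactly $\E\,\theta'(F)\cR[\mu]$. It remains to show that the other two terms are $O(\ell^3/\gamma)$.

{\em Second term.} By \eqref{gradH} and \eqref{CCR}, $\|(1-P_1)H\Psi\|\leq C$. The commutation relations give
\[
A_kX'=-2\ell^2\sum_jA_j^*\bigl((\bar\partial_j\bar\partial_k\Phi)\Psi\bigr).
\]
We have $|\theta''|\leq C\eps^{-3}$ and $|\theta'''|\leq C\eps^{-6}$, so
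\[
\sum_{j,k}|\bar\partial_j\bar\partial_k\Phi|^2+\sum_{i,j,k}|\bar\partial_i\bar\partial_j\bar\partial_k\Phi|^2\leq C\bigl(Nw^2+N^2w^4\eps^{-6}+N^3w^6\eps^{-12}\bigr)\leq C\ell^2 .
\]
The two inequalities in \eqref{CCR} now give $\|(1-P_1)X'\|\leq C\ell^3$.

{\em Third term.} This term vanishes for $g=1$. In general, let $B$ be one of the functions $\Phi$, $H$. Let $B^{ij}$ be obtained from $B$ by setting $z_i=z_j=Z$, after deleting the term $wG(z_i,z_j)$ in the case of $H$. Since $B^{ij}$ does not depend on $q$ and $Q_{ij}\Psi=0$, we have $Q_{ij}B\Psi=Q_{ij}(B-B^{ij})\Psi$.

The orbitals defining $Q_{ij}$, when normalized and multiplied by $\ee^{|q|^2/16\ell^2}$, have norm at most $C$. The Cauchy-Schwarz inequality therefore gives $\|Q_{ij}\Xi\|\leq C\|\ee^{-|q|^2/16\ell^2}\Xi\|$. Also, $Q_{ij}$ commutes with $P_1$. By \eqref{gap},
\begin{equation}\label{usegap}
\|(P_1-P_g)B\Psi\|^2\leq\frac C\gamma\sum_{i<j}\E\;\ee^{-|q|^2/8\ell^2}\,|B-B^{ij}|^2 .
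\end{equation}
For $B=\Phi$ we have $|\Phi-\Phi^{ij}|\leq w|\phi(z_i)+\phi(z_j)-2\phi(Z)|\leq Cw|q|^2$. By \eqref{Pauli}, the sum in \eqref{usegap} is at most $CNw^2\ell^4\leq C\ell^6$.

For $B=H$ we have
\[
|H-H^{ij}|\leq C|q|+wG(z_i,z_j)+w\sum_{k\neq i,j}d(z_k),\qquad d(z)=|G(z_i,z)+G(z_j,z)-2G(Z,z)| .
\]
The bounds on $G$ give $\int d\,dA\leq C|q|$ and $\int d^2dA\leq C$. Expand the square and use \eqref{Pauli} with $n\leq4$. The sum in \eqref{usegap} is then at most
\[
CN\ell^{-2}\int\ee^{-|q|^2/8\ell^2}\Bigl(|q|^2+w+w^2\bigl(1+\log^2|q|\bigr)\Bigr)\,d^2q\leq CN\ell^2\leq C .
\]
Thus the third term in \eqref{three} is $O(\ell^3/\gamma)$. Inserting these estimates in \eqref{Ehr} proves Lemma 2.

\subsection{Incompressibility}
The local density bound for states in $\cL_g$ is due to Lieb, Rougerie and Yngvason.\cite{LRY} We need a version for individual configurations, which we prove by the isotropic averaging idea of Thoma.\cite{Thoma}

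Let $p_s(z)=(4\pi s)^{-1}\ee^{-|z|^2/4s}$, and set
\[
s=\ell^{3/2},\qquad R=\ell^{1/4},\qquad \eta=\ell^{1/2}\log(1/\ell),\qquad
n_i=\frac ws\sum_{j\neq i}\int_0^sp_{s'}(z_i-z_j)\,ds' .
\]
Fix $z_2,\ldots,z_N$. The logarithm of the modulus of the entire factor in \eqref{Lg} is subharmonic in $z_1$. The mean of $\log|\Psi|^2$ over the circle of radius $r$ around $z_1$ is therefore at least
\[
\log|\Psi|^2+2g\sum_{j>1}\log_+\frac r{|z_1-z_j|}-\frac{r^2}{2\ell^2}.
\]
Let $r$ be the modulus of a point with distribution $p_s$. Then $r^2$ has mean $4s$, and $\log_+(r/|z|)$ has mean $2\pi\int_0^sp_{s'}(z)\,ds'$. Jensen's inequality, applied on each circle and then in $r$, gives
\[
p_s*|\Psi|^2\geq|\Psi|^2\exp\bigl[2s(n_1-1)/\ell^2\bigr],
\]
where the convolution acts on $z_1$. Integrating over all positions shows that the exponential has expectation at most $1$. By symmetry, for every $i$,
\begin{equation}\label{ni}
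\E(n_i-1)_+\leq\ell^2/2s\leq\eta .
\end{equation}

Tile the plane by squares $B$ of side $R$. For $s'\leq s$, a fraction at least $1-\eta$ of the mass of $p_{s'/2}*\mu|_B$ lies within $R\eta=\sqrt s\log(1/\ell)$ of $B$. By the Cauchy-Schwarz inequality,
\[
w^2\sum_{z_i,z_j\in B}p_{s'}(z_i-z_j)=\bigl\|p_{s'/2}*\mu|_B\bigr\|_{L^2}^2\geq(1-C\eta)\frac{\mu(B)^2}{R^2}.
\]
Apply $s^{-1}\int_{\ell^2}^sds'$. The terms with $i=j$ contribute at most $C\eta\,\mu(B)$, so
\[
(1-C\eta)\frac{\mu(B)^2}{R^2}\leq(1+C\eta)\mu(B)+w\sum_{z_i\in B}(n_i-1)_+ .
\]
If $\mu(B)>R^2$, then $\mu(B)-R^2\leq\mu(B)^2/R^2-\mu(B)$. In all cases, therefore,
\[
(\mu(B)-R^2)_+\leq C\eta\,\mu(B)+Cw\sum_{z_i\in B}(n_i-1)_+ .
\]
Let $\bar\mu$ be the density equal to $\mu(B)/R^2$ on each $B$, and define $\rho=\min(\bar\mu,1)$. Summing over $B$ and using \eqref{ni} gives
\begin{equation}\label{incomp}
\E\|\bar\mu-\rho\|_{L^1}\leq C\eta .
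\end{equation}

\subsection{Coarse graining}
We prove Lemma 3 with this $\rho$. First, $\E\|\mu-\rho\|_*\leq C(R+\eta)$ by \eqref{incomp}.

The one-body integrand in \eqref{Rmu} is bounded, and it is Lipschitz except for jumps at the walls. The squares that meet a wall have total area $O(R)$, and hence expected charge $O(R)$ by \eqref{Pauli}. Replacing $\mu$ by $\rho$ in this term therefore also costs $C(R+\eta)$ in expectation.

The kernel $\cK$ vanishes outside $\Sigma\times\Sigma$, and inside it satisfies $|\cK|\leq C/|z-z'|$ and $|\nabla\cK|\leq C/|z-z'|^2$. Let $\bar\cK$ be its average over products of squares. Then
\[
\|\bar\cK\|_{L^\infty}\leq C/R,\qquad \|\cK-\bar\cK\|_{L^1}\leq CR\log(1/R).
\]
For the second inequality, use the bound on $\cK$ when the two squares are within distance $R$ of each other or one of them meets a wall, and the bound on $\nabla\cK$ otherwise.

We now make three replacements in the two-body term of \eqref{Rmu}. Replacing $\cK$ by $\bar\cK$ costs $CR\log(1/R)$ in expectation, by \eqref{Pauli}. Adding the diagonal $z=z'$ costs $Cw/R$ and produces $\iint\bar\cK\,\bar\mu\bar\mu$. Replacing $\bar\mu$ by $\rho$ costs $C\eta/R$ in expectation, by \eqref{incomp}. Since $\rho$ is constant on the squares, $\iint\bar\cK\rho\rho=\iint\cK\rho\rho$, which is the two-body term of $\cR[\rho]$.

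All errors are $O(\ell^{1/4}\log(1/\ell))$. This proves Lemma 3.

\section{Quasihole states}
\label{app:C}
We prove Proposition 1 by Laughlin's plasma analogy. Rougerie and Yngvason\cite{RY} showed that quasihole states asymptotically minimize the energy in an external potential. Here we need a rate.

Choose $\Omega'\subset\Omega(0)$ with area $wN$. Choose a disc $\mathbb{D}\supset\Sigma$ centered at the origin, with bounded radius, such that $|\mathbb{D}\setminus\Omega'|/2\pi\ell^2$ is an integer. Place this many points $b_k$ as follows. In each square of a grid of side $\ell^{2/3}$, put the integer part of the number corresponding to its intersection with $\mathbb{D}\setminus\Omega'$. Put the remaining $O(\ell^{-4/3})$ points anywhere in $\mathbb{D}$. Then $\mu_{\rm h}=2\pi\ell^2\sum_k\delta_{b_k}$ satisfies
\begin{equation}\label{holes}
\Bigl|\int f\,d\mu_{\rm h}-\int_{\mathbb{D}\setminus\Omega'}f\,dA\Bigr|\leq C\ell^{2/3}\|\nabla f\|_{L^\infty}.
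\end{equation}

With $\Gamma(z)=-(2\pi)^{-1}\log|z|$ and $\kappa=\ell^2w/2$, we have $|\Psi|^2\propto\ee^{-\mathcal{E}/\kappa}$, where
\[
\mathcal{E}=\int\bigl(|z|^2/4+\Gamma*\mu_{\rm h}\bigr)\,d\mu+\frac12\iint_{z\neq z'}\Gamma(z-z')\,d\mu\,d\mu .
\]
Write $|z|^2/4+\Gamma*1_{\mathbb{D}}=c_0+W$, where $c_0$ is a constant and $W\geq0$ vanishes on $\mathbb{D}$ and grows quadratically. Put $\mathcal{E}_0=c_0wN-\frac12\int_{\Omega'}\Gamma*1_{\Omega'}\,dA$.

Let $r=\ell^{2/9}$ and $\Gamma_r=p_{r^2}*\Gamma$. Then $\Gamma-\Gamma_r=\int_0^{r^2}p_{s'}ds'$ is nonnegative with integral $r^2$. Also, $|\nabla\Gamma_r|\leq C/r$ and $\Gamma_r(0)\leq C\log(1/r)$. By \eqref{holes},
\[
\Gamma*\mu_{\rm h}\geq\Gamma_r*\mu_{\rm h}\geq\Gamma*1_{\mathbb{D}}-\Gamma_r*1_{\Omega'}-C\ell^{4/9}.
\]
Replace $\Gamma$ by $\Gamma_r$ in the pair term, add the diagonal, and complete the square. Since $\mu-1_{\Omega'}$ is neutral, this gives
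\begin{equation}\label{Elower}
\mathcal{E}\geq\mathcal{E}_0+\int W\,d\mu+\tfrac12\mathcal{N}^2-C\ell^{4/9},\qquad
\mathcal{N}=\bigl\|\nabla\Gamma*p_{r^2/2}*(\mu-1_{\Omega'})\bigr\|_{L^2}.
\end{equation}

For independent points distributed uniformly in $\Omega'$, the mean of $\mathcal{E}$ is $\mathcal{E}_0+O(\ell^{2/3})$. This follows from \eqref{holes} applied to the Lipschitz function $\Gamma*1_{\Omega'}$. The Gibbs variational principle, with this trial distribution, gives
\[
\E\,\mathcal{E}+\kappa\,\E\log|\Psi|^2\leq\mathcal{E}_0+C\ell^{2/3}.
\]
Positivity of the relative entropy with respect to the distribution proportional to $\prod_j\ee^{-W(z_j)}$ gives
\[
\kappa\,\E\log|\Psi|^2\geq-\frac{\ell^2}2\,\E\int W\,d\mu-C\ell^2 .
\]
Combining these two inequalities with \eqref{Elower}, we obtain $\E\mathcal{N}^2\leq C\ell^{4/9}$.

Finally, $\phi-1$ has compact support and $|\phi-p_{r^2/2}*\phi|\leq Cr^2$. Hence $|F|\leq\|\nabla\phi\|_{L^2}\mathcal{N}+Cr^2+Cw$, and $\E|F|\leq C\ell^{2/9}$, as claimed.

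\end{document}
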